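\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\lo}{{\mathrm{lo}}}
\newcommand{\hi}{{\mathrm{hi}}}

\title[Well-Posedness for the Schr\"odinger-Debye System]{A Short Proof of Local and Global Well-Posedness for the Schr\"odinger-Debye System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\small {\bfseries Abstract.}
We give short proofs of two theorems of Corcho, Oliveira and Silva on the Schr\"odinger-Debye system: local well-posedness in $H^s\times H^\ell$ for $N=2,3$ and $\max\{0,s-1\}\le\ell\le\min\{2s,s+1\}$, boundary lines included, and global well-posedness in $H^1\times L^2$ for $N=2$. The solutions are constructed from the classical $L^4$ Strichartz estimate, without Bourgain spaces. The global theorem takes about a page, and uses neither the local theorem nor the pseudo-Hamiltonian of the system.\par}
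\end{quote}

\section{\textbf{Introduction}}

This note concerns the Initial Value Problem for the Schr\"odinger-Debye system
\begin{equation}\label{SD}
\begin{cases}
iu_t+\frac12\Delta u=uv, & t\ge0,\; x\in\R^N,\\
\mu v_t+v=\lambda|u|^2, & \mu>0,\;\lambda=\pm1,\\
u(0)=u_0,\quad v(0)=v_0,
\end{cases}
\end{equation}
with $u$ complex and $v$ real. In nonlinear optics, $u$ is the envelope of a light wave and $v$ is the change it induces in the refractive index, with response time $\mu$ (see \cite{NM}). Setting $\mu=0$ gives the cubic Schr\"odinger equation, which is $L^2$-critical for $N=2$ and has solutions that blow up when $\lambda=-1$.

The norm $\|u(t)\|_{L^2}$ is conserved, and the second equation determines $v$ from $u$:
\begin{equation}\label{v}
v(t)=v[u](t):=e^{-t/\mu}v_0+\frac\lambda\mu\int_0^te^{-(t-t')/\mu}|u(t')|^2\,dt'.
\end{equation}
Section 1.1 recalls what is known about \eqref{SD}. Section 1.2 describes our proofs and the origin of their ingredients.

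\subsection{Overview of earlier results}

Bid\'egaray \cite{B1,B2} used Strichartz estimates to solve \eqref{SD} locally in $H^s\times H^s$, $N\le3$, for $s=0$, $s=1$ and $s>N/2$. The one-dimensional theory was developed by Corcho and Linares \cite{CL} and by Corcho and Matheus \cite{CM}.

For $N=2,3$, Corcho, Oliveira and Silva \cite[Theorem 2.1]{COS} proved local well-posedness in $H^s\times H^\ell$ when
\begin{equation}\label{W}
\max\{0,s-1\}\le\ell\le\min\{2s,s+1\}.
\end{equation}
They then showed \cite[Theorem 3.1]{COS} that for $N=2$ all $H^1\times L^2$ solutions are global, which settled a question raised in \cite{FP}. Their local theory adapts the Bourgain space estimates of Ginibre, Tsutsumi and Velo \cite[Lemmas 2.1, 3.2, 3.4 and 3.5]{GTV}. The lines $|s-\ell|=1$, which contain $H^1\times L^2$, need auxiliary norms and the analogues of \cite[Lemmas 3.6 and 3.7]{GTV}. The global theorem rests on this endpoint case and on a Gronwall argument for a pseudo-Hamiltonian.

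Carvajal and Gamboa \cite{CG} later obtained global results in dimension two in $H^1\times H^1$ and in $H^s\times L^2$, $2/3<s<1$. See \cite{CS} for an account of these and for dimensions three and four, and \cite{OT} for an energy method for the related Schr\"odinger-improved Boussinesq system with smoother data.

\subsection{Main results in dimensions $\boldsymbol{N=2,3}$}

We reprove both theorems of \cite{COS} in full, as Theorems \ref{local} and \ref{global} below. Both proofs exploit the fact that $v$ has an integrable time derivative, however rough it is in space.

For the global theorem we solve the system in $L^2\times L^2$, where the $n$-th step of the iteration lasts a time of order $1/n$. The $H^1$ regularity of $u$ is then a property of the \emph{linear} equation with potential $v$. No nonlinear estimate in $H^1\times L^2$ is needed, and the whole proof consists of Section \ref{prelim} and Section \ref{Sglobal}.

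For the local theorem we write \eqref{W} as
\begin{equation}\label{delta}
|s-\ell|\le\min\{s,1\}.
\end{equation}
The only terms that H\"older's inequality cannot handle are products of a high frequency factor with a low frequency part of $u$. For these we exchange two space derivatives for one time derivative. A single lemma serves both equations, and the boundary lines need no separate argument. The Bourgain space regularity asserted in \cite{COS} is read off afterwards.

The individual devices are known. The $L^2$ contraction is due to Bid\'egaray. The iteration based on the mass is the scheme of Colliander, Holmer and Tzirakis \cite{CHT}, and globalization in $L^2\times L^2$ for \eqref{SD} is indicated in \cite[Remark 5.5]{CM} and \cite[Section 4.1]{COS}. The linear $H^1$ estimate is the classical one for time-dependent quadratic forms (cf.\ \cite{Kis}). The exchange of derivatives goes back to Kato \cite{Kato} and Yajima \cite{Yaj}. In our setting it replaces the normal form used with Strichartz estimates for the Zakharov system in \cite{GN,BGHN,CW}, and it avoids the bilinear multipliers and cubic terms of that method. The norm \eqref{Z} is a simple variant of those of Candy, Herr and Nakanishi \cite{CHN}. Our contribution is to show that these devices suffice for both theorems.

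\section{\textbf{Local well-posedness in dimensions $\boldsymbol{N=2,3}$}}

By a \emph{solution} on a compact interval $J$ we mean a pair $(u,v)\in C(J;L^2\times L^2)$, with $u\in L^2(J;L^4)$, that satisfies \eqref{SD} in the sense of distributions. The condition $u\in L^2(J;L^4)$ is automatic if $u\in C(J;H^1)$.

To state the theorem, put $\langle\cdot\rangle=1+|\cdot|$, $\sigma=\tau+\frac12|\xi|^2$ and
\[
\|u\|_{X^{s,b}}=\|\langle\xi\rangle^s\langle\sigma\rangle^b\widehat u\|_{L^2_{\xi,\tau}},\qquad
\|v\|_{H^{\ell,c}}=\|\langle\xi\rangle^\ell\langle\tau\rangle^c\widehat v\|_{L^2_{\xi,\tau}}.
\]

\begin{theorem}\label{local}
Let $N=2,3$, let $(s,\ell)$ satisfy \eqref{W} and let $R>0$. There is $T=T(R)>0$ such that, whenever $\|u_0\|_{H^s}+\|v_0\|_{H^\ell}\le R$, problem \eqref{SD} has a unique solution on $[0,T]$. It belongs to $C([0,T];H^s\times H^\ell)$ and, in this space, is a Lipschitz function of the data.

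Furthermore, the solution extends to $[-2T,2T]$, and for every smooth $\psi(t)$ supported in that interval
\begin{equation}\label{Xsb}
(\psi u,\psi v)\in X^{s,b}\times H^{\ell,b}\qquad\text{if}\quad \tfrac12\le b\le\min\bigl\{\tfrac9{16},\,1-\tfrac12|s-\ell|\bigr\}.
\end{equation}
\end{theorem}

Thus $b>1/2$ is allowed if $|s-\ell|<1$, and $b=1/2$ if $|s-\ell|=1$, exactly as in \cite[Theorem 2.1 and Remark 2.5]{COS}. Our uniqueness class contains the one used there, because $X^{0,1/2}\subset L^2_tL^4_x$ by the dual of \eqref{embed} below.

\subsection{Preliminary Estimates}\label{prelim}

We write $L^pL^r$ for $L^p_tL^r_x$ and $\|\cdot\|_r$ for the norm of $L^r(\R^N)$. Implicit constants may depend on $s$, $\ell$ and $\mu$. Let
\[
L=i\partial_t+\tfrac12\Delta,\qquad S(t)=e^{it\Delta/2},\qquad DF(t)=-i\int_0^tS(t-t')F(t')\,dt',
\]
so that $LDF=F$. We quote the Strichartz estimate \cite[Theorem 2.3.3]{Caz}: for any interval $J$ and $t_0\in J$, the solution of $Lu=F+G$, $u(t_0)=f$, satisfies
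\begin{equation}\label{Str}
\|u\|_{L^\infty L^2}+\|u\|_{L^{8/N}L^4}\le C_0\bigl(\|f\|_2+\|F\|_{L^1L^2}+\|G\|_{L^{(8/N)'}L^{4/3}}\bigr),
\end{equation}
with $C_0=C_0(N)$, and it lies in $C(J;L^2)$ when the right side is finite.

Let $\|\cdot\|_T$ be the norm of $L^2([0,T];L^4)$ and let $\theta=\frac12-\frac N8>0$. For $t_0\in[0,T]$, H\"older's inequality in time turns \eqref{Str} into
\begin{equation}\label{StrT}
\|u\|_T\le C_0T^\theta\|u(t_0)\|_2+C_0T^{2\theta}\|Lu\|_{L^2L^{4/3}}.
\end{equation}
We also have
\begin{equation}\label{Holder}
\|vu\|_{L^2L^{4/3}}\le\|v\|_{L^\infty L^2}\|u\|_T,\qquad
\|v[u]\|_{L^\infty L^2}\le\|v_0\|_2+\mu^{-1}\|u\|_T^2.
\end{equation}
Hence the solutions on $[0,T]$ are exactly the pairs $(u,v[u])$ in which $u\in L^2L^4$ is a fixed point of
\[
\Psi(u)=S(t)u_0+D(v[u]\,u).
\]

\begin{lemma}\label{L2}
For $u_0,v_0\in L^2$ and $u,w\in L^2([0,T];L^4)$,
\[
\|\Psi(u)-\Psi(w)\|_T\le C_0T^{2\theta}\Bigl(\|v_0\|_2+\mu^{-1}\bigl(\|u\|_T+\|w\|_T\bigr)^2\Bigr)\|u-w\|_T.
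\]
In particular, two solutions on $[0,T]$ with the same data coincide.
\end{lemma}

\begin{proof}
By \eqref{v}, $\|v[u]-v[w]\|_{L^\infty L^2}\le\mu^{-1}(\|u\|_T+\|w\|_T)\|u-w\|_T$. Apply \eqref{StrT} and \eqref{Holder} to
\[
L\bigl(\Psi(u)-\Psi(w)\bigr)=v[u](u-w)+(v[u]-v[w])w.
\]
For uniqueness, take as the origin the last time up to which the two solutions agree. If it is not the final time, the factor in front of $\|u-w\|_T$ is less than $1$ on a short enough interval, so they agree a little longer. This is a contradiction.
\end{proof}

\subsection{Bilinear Estimates}

For the rest of this section time runs over $I=[-1,1]$. Put $q=8/3$ and $p=8/7$, so that $\frac1p=\frac12+\frac1q$, and let
\[
E=C(I;L^2)\cap L^qL^4,\qquad \cN=L^pL^2+L^2L^{4/3}.
\]
In both dimensions, \eqref{Str} gives
\begin{equation}\label{StrE}
\|u\|_E\lesssim\|u(0)\|_2+\|Lu\|_{\cN}.
\end{equation}

The letters $K,M$ range over $1,2,4,\dots$. Let $f=\sum_Kf_K$, $f_K=P_Kf$, be the usual smooth Littlewood-Paley decomposition in $x$. The spectrum of $f_1$ lies in $|\xi|\le2$, and that of $f_K$ lies in $K/2\le|\xi|\le2K$ for $K\ge2$. Set
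\[
f_K^\lo=\sum_{M\le K/8}f_M,\qquad f_K^\hi=f-f_K^\lo,\qquad \tilde f_K=\sum_{K/4\le M\le4K}f_M.
\]
Then $f_K^\lo=0$ for $K<8$, and comparison of spectra shows that
\begin{equation}\label{supp}
P_K(f\,g_K^\lo)=P_K(\tilde f_K\,g_K^\lo),\qquad P_K(f_K^\lo\,g_K^\lo)=0.
\end{equation}
We use two standard facts. By Bernstein's inequality, at frequencies $|\xi|\lesssim K$ each of the steps $L^{4/3}\to L^2\to L^4\to L^\infty$ costs a factor $O(K^{3/4})$. At frequencies $|\xi|\sim K$, the operator $\Delta^{-1}$ is a convolution with a kernel of $L^1$ norm $O(K^{-2})$.

Define
\begin{equation}\label{Z}
\alpha_K(u)=\|u_K\|_E+K^{-1}\|Lu_K\|_{L^2L^2},\qquad \|u\|_{Z^s}=\|K^s\alpha_K(u)\|_{\ell^2_K}.
\end{equation}
For $s>0$ this norm defines a Banach space $Z^s\hookrightarrow E\cap C(I;H^s)$, and $\|S(t)u_0\|_{Z^s}\lesssim\|u_0\|_{H^s}$ by \eqref{StrE}. In the next three statements we assume
\[
s>0\qquad\text{and}\qquad0\le\delta\le\min\{s,1\}.
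\]
In particular, $\|u\|_{Z^\delta}\le\|u\|_{Z^s}$.

\begin{lemma}\label{lohi}
For $u\in Z^s$,
\begin{gather}
\bigl\|K^s\|u_K^\hi\|_E\bigr\|_{\ell^2_K}\lesssim\|u\|_{Z^s},\label{hi}\\
\|u_K^\lo\|_{L^\infty L^\infty}+K\|u_K^\lo\|_{L^qL^\infty}+\|\partial_tu_K^\lo\|_{L^2L^4}\lesssim K^{2-\delta}\|u\|_{Z^\delta}.\label{lo}
\end{gather}
\end{lemma}

\begin{proof}
We have $K^s\|u_K^\hi\|_E\le\sum_{M\ge K/4}(K/M)^sM^s\alpha_M(u)$, so \eqref{hi} is Young's inequality for sequences. By Bernstein's inequality and $i\partial_tu_M=Lu_M-\frac12\Delta u_M$, the contribution of $u_M$ to the left side of \eqref{lo} is at most a constant times
\[
(M^{3/2}+KM^{3/4}+M^2)\,\alpha_M(u)\lesssim\bigl(M^{2-\delta}+KM^{1-\delta}M^{-1/4}\bigr)\|u\|_{Z^\delta}.
\]
Since $\delta\le1$, summing over $M\le K$ gives \eqref{lo}.
\end{proof}

The first bilinear estimate allows $v$ to have $\delta$ derivatives fewer than $u$. The second allows it to have $\delta$ derivatives more.

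\begin{proposition}\label{Puv}
For $u\in Z^s$ and $v\in W^{1,p}(I;H^{s-\delta})$,
\[
\|D(vu)\|_{Z^s}\lesssim\|v\|_{L^\infty L^2}\|u\|_{Z^s}+\|v\|_{W^{1,p}H^{s-\delta}}\|u\|_{Z^\delta}.
\]
\end{proposition}

\begin{proposition}\label{Puw}
For $u,w\in Z^s$,
\[
\|u\bar w\|_{L^pH^s}+\Bigl\|\int_0^tu\bar w\,dt'\Bigr\|_{C(I;H^{s+\delta})}\lesssim\|u\|_{Z^s}\|w\|_{Z^s}.
\]
\end{proposition}

\subsection{Proof of Proposition \ref{Puv}}

By \eqref{supp}, $P_K(vu)=G_K+F_K$, where
\[
G_K=P_K(v\,u_K^\hi),\qquad F_K=P_K(\tilde v_K\,u_K^\lo).
\]
The inequalities of Strichartz, Bernstein and H\"older give
\begin{equation}\label{G}
\|DG_K\|_E+K^{-1}\|G_K\|_{L^2L^2}\lesssim\|G_K\|_{L^2L^{4/3}}\lesssim\|v\|_{L^\infty L^2}\|u_K^\hi\|_E.
\end{equation}
By \eqref{hi}, this accounts for the first term of the estimate.

For $F_K$ we may assume $K\ge8$. Let $\beta_K=\|\tilde v_K(0)\|_2+\|\partial_t\tilde v_K\|_{L^pL^2}$. Then $\|\tilde v_K\|_{L^\infty L^2}\le\beta_K$, and $\|K^{s-\delta}\beta_K\|_{\ell^2}\lesssim\|v\|_{W^{1,p}H^{s-\delta}}$ by Minkowski's inequality. H\"older's inequality gives
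\begin{align*}
\|F_K\|_{L^rL^2}&\lesssim\beta_K\|u_K^\lo\|_{L^rL^\infty}\qquad(r=q,\infty),\\
\|\partial_tF_K\|_{\cN}&\lesssim\|\partial_t\tilde v_K\|_{L^pL^2}\|u_K^\lo\|_{L^\infty L^\infty}+\|\tilde v_K\|_{L^\infty L^2}\|\partial_tu_K^\lo\|_{L^2L^4}.
\end{align*}
Since $\|F_K\|_{L^qL^4}\lesssim K\|F_K\|_{L^qL^2}$, it follows from \eqref{lo} that
\begin{equation}\label{F}
\|F_K\|_E+K\|F_K\|_{L^2L^2}+\|\partial_tF_K\|_{\cN}\lesssim K^{2-\delta}\beta_K\|u\|_{Z^\delta}.
\end{equation}
Now apply \eqref{StrE} to the identity
\[
L\bigl(DF_K-2\Delta^{-1}F_K\bigr)=-2i\Delta^{-1}\partial_tF_K.
\]
We get $\|DF_K\|_E\lesssim K^{-2}(\|F_K\|_E+\|\partial_tF_K\|_{\cN})$, and therefore
\[
K^s\bigl(\|DF_K\|_E+K^{-1}\|F_K\|_{L^2L^2}\bigr)\lesssim K^{s-\delta}\beta_K\|u\|_{Z^\delta}.
\]
Taking the $\ell^2$ norm finishes the proof. \qed

\subsection{Proof of Proposition \ref{Puw}}

By \eqref{supp}, $P_K(u\bar w)=P_K(u_K^\hi\bar w+u_K^\lo\bar w_K^\hi)$. So at each time
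\[
\|P_K(u\bar w)\|_2\lesssim\|u_K^\hi\|_4\|w\|_4+\|u\|_4\|w_K^\hi\|_4.
\]
Multiply by $K^s$ and take the $\ell^2_K$ norm, then the $L^p_t$ norm. Placing the high frequency factor in $L^2_t\ell^2_K$ and the other in $L^q_t$, we obtain the bound in $L^pH^s$ from \eqref{hi}.

For the integral, \eqref{supp} also gives
\begin{equation}\label{three}
P_K(u\bar w)=P_K\bigl(u_K^\hi\,\bar w_K^\hi+\tilde u_K\,\bar w_K^\lo+u_K^\lo\,\overline{\tilde w_K}\bigr).
\end{equation}
Because $\delta\le s$, the first product satisfies
\begin{equation}\label{hihi}
K^{s+\delta}\|u_K^\hi\bar w_K^\hi\|_{L^pL^2}\lesssim K^s\|u_K^\hi\|_E\cdot K^s\|w_K^\hi\|_E,
\end{equation}
which is square summable by \eqref{hi}. The other two products are symmetric, so we treat the second, for $K\ge8$. Put $g=2\Delta^{-1}\tilde u_K$ and $h=\bar w_K^\lo$. Then $\tilde u_K=Lg-ig_t$, so that
\begin{equation}\label{ibp}
\tilde u_Kh=-i\partial_t(gh)+(Lg)h+ig\,h_t.
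\end{equation}
With $\tilde\alpha_K=\sum_{K/4\le M\le4K}\alpha_M(u)$, we have $\|g\|_E+K^{-1}\|Lg\|_{L^2L^2}\lesssim K^{-2}\tilde\alpha_K$. Pair $g\in L^\infty L^2$, $Lg\in L^2L^2$ and $g\in L^qL^4$ with the three terms of \eqref{lo}, in that order. This gives
\begin{equation}\label{gh}
\|gh\|_{L^\infty L^2}+\|(Lg)h\|_{L^pL^2}+\|g\,h_t\|_{L^pL^2}\lesssim K^{-\delta}\tilde\alpha_K\|w\|_{Z^s}.
\end{equation}
Integrating \eqref{three} and \eqref{ibp} in time, we conclude that
\[
\Bigl\|K^{s+\delta}\sup_{t\in I}\Bigl\|P_K\int_0^tu\bar w\,dt'\Bigr\|_2\Bigr\|_{\ell^2_K}\lesssim\|u\|_{Z^s}\|w\|_{Z^s}.
\]
The dyadic pieces are continuous in time, so their sum converges in $C(I;H^{s+\delta})$ and obeys the stated bound. \qed

\subsection{Proof of Theorem \ref{local}}\label{proofloc}

Uniqueness was proved in Lemma \ref{L2}. Let $\delta=|s-\ell|$, which is admissible by \eqref{delta}.

\smallskip
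\noindent\textbf{Existence and Lipschitz dependence.}
For $0<\rho\le1$, replace $(u,v)$ by $\rho^2(u,v)(\rho x,\rho^2t)$. The new data have norm at most $\rho^{2-N/2}R\le\rho^{1/2}R$, and the system becomes
\begin{equation}\label{fix}
u=S(t)u_0+D(vu),\qquad v=v_0+\frac1\mu\int_0^t\bigl(\lambda|u|^2-\rho^2v\bigr)dt'.
\end{equation}
We solve it in $Z^s\times Y$, where $Y$ consists of the real functions in $C(I;H^\ell)\cap W^{1,p}(I;H^{s-\delta})$. If $s=0$, and hence $\ell=0$, we use $E$ in place of $Z^s$.

The right side of \eqref{fix} is the sum of a constant term of norm at most $C\rho^{1/2}R$, a linear map of norm at most $C\rho^2$, and a bounded quadratic map independent of $\rho$. For $s>0$ the last assertion follows from Propositions \ref{Puv} and \ref{Puw}, since $s-\delta\le\ell\le s+\delta$. For $s=0$ it follows from \eqref{StrE} and
\begin{equation}\label{zero}
\|vu\|_{L^2L^{4/3}}\lesssim\|v\|_{L^\infty L^2}\|u\|_E,\qquad\|u\bar w\|_{L^pL^2}\lesssim\|u\|_E\|w\|_E.
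\end{equation}
So for small $\rho=\rho(R)$ we have a $\frac12$-contraction of the ball of radius $2C\rho^{1/2}R$, and its fixed point is a Lipschitz function of the data. Undoing the scaling gives a solution on $[-2T,2T]$ with $T=\rho^2/2$.

\smallskip
\noindent\textbf{The additional property \eqref{Xsb}.}
The spaces in \eqref{Xsb} are preserved by the scaling, so we keep the solution of \eqref{fix}, take $\psi$ supported in $I$, and let constants depend on both. Put $a=1-b$, so that $\max\{\delta,\frac78\}\le2a\le1$. The operators $L$ and $\partial_t$ have symbols $-\sigma$ and $i\tau$, and $(u,v)\in L^2(I;H^s\times H^\ell)$. By the equations for $L(\psi u)$ and $\partial_t(\psi v)$, it therefore suffices to show that
\begin{equation}\label{goal}
\psi\,vu\in X^{s,-a},\qquad\psi|u|^2\in H^{s+\delta,-a}.
\end{equation}
We use the embeddings
\begin{equation}\label{embed}
L^pL^2\hookrightarrow H^{0,-a}\cap X^{0,-a},\qquad L^2L^{4/3}\hookrightarrow X^{0,-a}.
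\end{equation}
The first is the dual of $H^{3/8}(\R;L^2)\hookrightarrow L^8(\R;L^2)$, applied to $F$ and to $S(-t)F$. For the second, the multiplier $(1+\sigma^2)^{-7/16}$ is convolution in time with $k(t)S(t)$, where the Bessel kernel $k$ is $O(|t|^{-1/8}e^{-|t|/2})$. Since $\|S(t)\|_{L^{4/3}\to L^4}\lesssim|t|^{-N/4}$, Young's inequality shows that this multiplier maps $L^2L^{4/3}$ to $L^2L^4$. Pairing with $F$ gives $\|F\|_{X^{0,-7/16}}^2\lesssim\|F\|_{L^2L^{4/3}}^2$.

If $s=0$, then \eqref{goal} follows from \eqref{zero} and \eqref{embed}. If $s>0$, then \eqref{embed} disposes of the terms \eqref{G} and \eqref{hihi}. There remain $F_K$ and $\tilde u_Kh$, with $w=u$. As in Lemma \ref{lohi},
\[
\|u_K^\lo\|_{L^2L^\infty}\lesssim\sum_{M\le K}M^{3/4-\delta}\le K^{2a-\delta}\sum_MM^{-1/8}\lesssim K^{2a-\delta}.
\]
When $|\xi|\sim K$, either $|\sigma|\gtrsim K^2$ or $|\tau|\gtrsim K^2$. Hence, by \eqref{embed} and \eqref{F},
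\[
\|\psi F_K\|_{X^{0,-a}}\lesssim K^{-2a}\|F_K\|_{L^2L^2}+K^{-2}\|\partial_t(\psi F_K)\|_{\cN}\lesssim K^{-\delta}\beta_K.
\]
For $\psi\tilde u_Kh$, we use its $L^2$ norm where $|\tau|\ge K^2$, and \eqref{ibp}, \eqref{gh}, \eqref{embed} where $|\tau|\le K^2$:
\[
\|\psi\tilde u_Kh\|_{H^{0,-a}}\lesssim K^{-2a}\|\tilde u_Kh\|_{L^2L^2}+K^{2-2a}\|gh\|_{L^2L^2}+K^{-\delta}\tilde\alpha_K\lesssim K^{-\delta}\tilde\alpha_K.
\]
Since $K^{s-\delta}\beta_K$ and $K^s\tilde\alpha_K$ are square summable, \eqref{goal} follows. \qed

\section{\textbf{Global well-posedness in the critical dimension}}\label{Sglobal}

Here $N=2$, so $\theta=1/4$. From the previous section we use only Section \ref{prelim}.

\begin{theorem}\label{global}
Let $\mu>0$, $\lambda=\pm1$ and $(u_0,v_0)\in H^1(\R^2)\times L^2(\R^2)$. For every $T>0$, problem \eqref{SD} has exactly one solution in $C([0,T];H^1(\R^2)\times L^2(\R^2))$.
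\end{theorem}

\begin{proof}
Uniqueness follows from Lemma \ref{L2}, since $H^1\subset L^4$. Let $m=\|u_0\|_2$, and fix $\varepsilon=\varepsilon(m,\mu)>0$ with $10C_0\varepsilon\le1$ and $4C_0^2m^2\varepsilon\le\mu$.

\smallskip
\noindent\textbf{Step 1: a solution in $\boldsymbol{L^2\times L^2}$.}
Given $R\ge\max\{1,\|v_0\|_2\}$, put
\[
T=\varepsilon^2/R^2,\qquad r=2C_0T^{1/4}m,
\]
so that $r^2/\mu\le1/R$. By Lemma \ref{L2}, the Lipschitz constant of $\Psi$ on the ball $\|u\|_T\le r$ is at most $C_0(\varepsilon/R)(R+4/R)\le\frac12$. Also $\|\Psi(0)\|_T\le r/2$ by \eqref{StrT}. Thus $\Psi$ has a fixed point in the ball, which gives a solution $(u,v)$ on $[0,T]$. By \eqref{Holder} and the equation for $v$,
\begin{equation}\label{growth}
\sup_{[0,T]}\|v(t)\|_2\le R+\frac1R,\qquad v_t\in L^1([0,T];L^2).
\end{equation}

\smallskip
\noindent\textbf{Step 2: $\boldsymbol u$ stays in $\boldsymbol{H^1}$.}
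Regard $v$ as given and set
\[
Q(t;f)=\int_{\R^2}\Bigl(\tfrac12|\nabla f|^2+(v(t)+\Lambda)|f|^2\Bigr)dx.
\]
By the Gagliardo-Nirenberg inequality $\|f\|_4^2\lesssim\|f\|_2\|\nabla f\|_2$, we can fix $\Lambda$ so large that $Q(t;f)\sim\|f\|_{H^1}^2$ uniformly on $[0,T]$. We claim that if $u(t_0)\in H^1$, then for all $t\in[0,T]$ we have $u(t)\in H^1$ and
\begin{equation}\label{Q}
Q(t;u(t))\le Q(t_0;u(t_0))\exp\Bigl(C\Bigl|\int_{t_0}^t\|v_t\|_2\,dt'\Bigr|\Bigr).
\end{equation}

Let $\Pi_n$ be the orthogonal projection onto the frequencies $|\xi|\le n$. Solve
\[
i\partial_tu_n=\Pi_n\bigl(-\tfrac12\Delta+v(t)\bigr)u_n,\qquad u_n(t_0)=\Pi_nu(t_0).
\]
This is a linear ordinary differential equation in $\Pi_nL^2$, whose coefficient is a bounded self-adjoint operator, continuous in $t$. By self-adjointness, the terms containing $\partial_tu_n$ cancel when we differentiate $Q$:
\[
\Bigl|\frac d{dt}Q(t;u_n(t))\Bigr|=\Bigl|\int v_t|u_n|^2dx\Bigr|\le C\|v_t\|_2\,Q(t;u_n(t)).
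\]
So $u_n$ satisfies \eqref{Q}. In particular, $u_n$ is bounded in $L^\infty H^1$ and $\partial_tu_n$ is bounded in $L^\infty H^{-1}$. By the Arzel\`a-Ascoli theorem, a subsequence converges weakly in $H^1$ at every time. The limit $w$ solves the linear problem $Lw=vw$, $w(t_0)=u(t_0)$. By \eqref{StrT} and \eqref{growth}, $\|w-u\|_T\le2C_0\varepsilon\|w-u\|_T$, so $w=u$. Weak lower semicontinuity now gives \eqref{Q}.

Taking $t_0=0$, we see that $u$ is bounded in $H^1$. Being continuous in $L^2$, it is weakly continuous in $H^1$. For any $t_0$, \eqref{Q} and $v\in C([0,T];L^2)$ then give
\[
\limsup_{t\to t_0}Q(t_0;u(t))\le Q(t_0;u(t_0)).
\]
Since $Q(t_0;\cdot)^{1/2}$ is an equivalent Hilbert norm on $H^1$, it follows that $u\in C([0,T];H^1)$. Consequently $u_t\in C([0,T];H^{-1})$ and, $v$ being real, $\frac d{dt}\|u\|_2^2=2\operatorname{Re}\langle u_t,u\rangle=0$.

\smallskip
\noindent\textbf{Step 3: iteration.}
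At time $T$ the solution is again in $H^1\times L^2$, with the same $m$ and hence the same $\varepsilon$. By \eqref{growth}, we may repeat the construction with
\[
R_0=\max\{1,\|v_0\|_2\},\qquad R_{n+1}=R_n+1/R_n.
\]
Then $R_{n+1}^2\le R_n^2+3$, so the successive intervals have total length
\[
\sum_{n\ge0}\frac{\varepsilon^2}{R_n^2}\ge\sum_{n\ge0}\frac{\varepsilon^2}{R_0^2+3n}=\infty.\qedhere
\]
\end{proof}

\section{\textbf{Concluding Remarks}}

\subsection{Global well-posedness in $\boldsymbol{H^s\times H^\ell\ (N=2)}$}

The same estimates show that, for $N=2$, the solutions of Theorem \ref{local} are global for every $(s,\ell)$ in \eqref{W}. This includes the spaces considered in \cite{CG}.

Indeed, every solution conserves mass. With $P=\sum_{M\le K}P_M$ we have $\frac d{dt}\|Pu\|_2^2=2\operatorname{Im}\int P(vu)\overline{Pu}\,dx$. This tends to $2\operatorname{Im}\int v|u|^2dx=0$ in $L^1_t$ as $K\to\infty$, because $vu\in L^2L^{4/3}$ and $u\in L^2L^4$. So Steps 1 and 3 give a global solution in $L^2\times L^2$.

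It remains to show, for $s>0$, that regularity persists for a time depending on the data only through their $L^2\times L^2$ norm. By the case $s=0$ of Section \ref{proofloc}, a scaling determined by this norm makes $\|v\|_{W^{1,p}(I;L^2)}$ as small as we wish. Take $\delta=\min\{s,1\}$. By \eqref{zero} and Proposition \ref{Puv}, the linear map $w\mapsto D(vw)$ is then a contraction on $E$ and on $Z^\delta$. If $v\in W^{1,p}H^{s-\delta}$, it is also a contraction for the norm $\|w\|_{Z^s}+\Lambda\|w\|_{Z^\delta}$ with $\Lambda$ large, and so $u\in Z^s$.

The hypothesis on $v$ holds when $s\le1$. For $s>1$ it follows by induction on $\lceil s\rceil$, since $v_0\in H^{s-1}$, and $u\in Z^{s-1}$ implies $|u|^2\in L^pH^{s-1}$. Finally, Proposition \ref{Puw} and the linear equation for $v$ in \eqref{fix} give $v\in C(I;H^\ell)$.

\subsection{On dimension $\boldsymbol{N=3}$}

In three dimensions $\theta=1/8$, and Step 1 gives $T\sim R^{-4}$ with the same increment $1/R$. The lengths of the intervals are then of order $n^{-2}$, so the argument yields no global result.

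\begin{thebibliography}{99}

\bibitem{BGHN} I. Bejenaru, Z. Guo, S. Herr and K. Nakanishi, \emph{Well-posedness and scattering for the Zakharov system in four dimensions}, Anal. PDE \textbf{8} (2015), 2029--2055.

\bibitem{B1} B. Bid\'egaray, \emph{On the Cauchy problem for some systems occurring in nonlinear optics}, Adv. Differential Equations \textbf{3} (1998), 473--496.

\bibitem{B2} B. Bid\'egaray, \emph{The Cauchy problem for Schr\"odinger-Debye equations}, Math. Models Methods Appl. Sci. \textbf{10} (2000), 307--315.

\bibitem{CHN} T. Candy, S. Herr and K. Nakanishi, \emph{The Zakharov system in dimension $d\ge4$}, J. Eur. Math. Soc. \textbf{25} (2023); arXiv:1912.05820.

\bibitem{CG} X. Carvajal and P. Gamboa, \emph{Global well-posedness for the critical Schr\"odinger-Debye system}, Dyn. Partial Differ. Equ. \textbf{11} (2014).

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes \textbf{10}, Amer. Math. Soc., 2003.

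\bibitem{CW} Z. Chen and S. Wu, \emph{Local well-posedness for the Zakharov system in dimension $d=2,3$}, arXiv:2103.15347.

\bibitem{CHT} J. Colliander, J. Holmer and N. Tzirakis, \emph{Low regularity global well-posedness for the Zakharov and Klein-Gordon-Schr\"odinger systems}, Trans. Amer. Math. Soc. \textbf{360} (2008), 4619--4638.

\bibitem{CL} A. J. Corcho and F. Linares, \emph{Well-posedness for the Schr\"odinger-Debye equation}, Contemp. Math. \textbf{362} (2004), 113--131.

\bibitem{CM} A. J. Corcho and C. Matheus, \emph{Sharp bilinear estimates and well-posedness for the 1-D Schr\"odinger-Debye system}, Differential Integral Equations \textbf{22} (2009), 357--391.

\bibitem{COS} A. J. Corcho, F. Oliveira and J. D. Silva, \emph{Local and global well-posedness for the critical Schr\"odinger-Debye system}, arXiv:1102.2874.

\bibitem{CS} A. J. Corcho and J. D. Silva, \emph{On the unboundedness of higher regularity Sobolev norms of solutions for the critical Schr\"odinger-Debye system with vanishing relaxation delay}, arXiv:1510.02434.

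\bibitem{FP} G. Fibich and G. Papanicolaou, \emph{Self-focusing in the perturbed and unperturbed nonlinear Schr\"odinger equation in critical dimension}, SIAM J. Appl. Math. \textbf{60} (1999), 183--240.

\bibitem{GTV} J. Ginibre, Y. Tsutsumi and G. Velo, \emph{On the Cauchy problem for the Zakharov system}, J. Funct. Anal. \textbf{151} (1997), 384--436.

\bibitem{GN} Z. Guo and K. Nakanishi, \emph{Small energy scattering for the Zakharov system with radial symmetry}, Int. Math. Res. Not. (2014), 2327--2342.

\bibitem{Kato} T. Kato, \emph{On nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{46} (1987), 113--129.

\bibitem{Kis} J. Kisy\'nski, \emph{Sur les op\'erateurs de Green des probl\`emes de Cauchy abstraits}, Studia Math. \textbf{23} (1964), 285--328.

\bibitem{NM} A. C. Newell and J. V. Moloney, \emph{Nonlinear Optics}, Addison-Wesley, 1992.

\bibitem{OT} T. Ozawa and K. Tomioka, \emph{Schr\"odinger-improved Boussinesq system in two space dimensions}, arXiv:2201.03368.

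\bibitem{Yaj} K. Yajima, \emph{Existence of solutions for Schr\"odinger evolution equations}, Comm. Math. Phys. \textbf{110} (1987), 415--426.

\end{thebibliography}

\end{document}
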